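\documentclass[10pt,a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\n}{\nabla}
\renewcommand{\O}{\Omega}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{{\bf A differential Harnack inequality \\ for quasilinear elliptic equations \\ up to the critical exponent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

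\begin{document}
\maketitle

\begin{abstract}
We prove a pointwise, scale invariant estimate for the positive solutions of
\[
-\n\cdot\left[\phi'(|\n u|^2)\n u\right]=f(u),
\]
where the principal part need not be homogeneous. Let $\Phi(t)=\phi(t^2)/2$, $F'=f$, $1<p<N$, $p^*=\frac{pN}{N-p}$ and $p_*=\frac{p(N-1)}{N-p}$. Besides ellipticity, we assume only $p\Phi\le t\Phi'$ and $0<\theta F\le uf\le p^*F$, with equality allowed. Then every positive solution in $B_{3R}$ satisfies
\[
\sup_{B_R}\frac{F(u)+\Phi(|\n u|)}{u^{p_*}}\le C\,\frac{\Phi(M/R)}{M^{p_*}},\qquad M=\inf_{B_{2R}}u .
\]
If $\Phi$ grows like $t^q$ at zero and like $t^p$ at infinity, $p<q<N$, it follows that there is no interior concentration even for $f(u)=u^{p^*-1}$: near the boundary of any domain, $u\le C\dist(x,\partial\O)^{1-N}$, and the exponent is optimal. We also classify the positive entire solutions, and we bound all the non-negative entire solutions of the subcritical equation with a mass term.
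\end{abstract}

\section{Introduction}

We are concerned with the positive solutions of the equation
\begin{equation}\label{eqf}
-\n\cdot\left[\phi'(|\n u|^2)\n u\right]=f(u)\qquad\hbox{in }\O\subset\RN,\ N\ge2,
\end{equation}
when $\phi$ is not a power. The model to keep in mind is
\begin{equation}\label{model}
\phi(t)=\frac2p\left[(1+t^{\frac q2})^{\frac pq}-1\right],\qquad 1<p<q<N.
\end{equation}
The corresponding operator is close to the $q$-Laplacian for small gradients and to the $p$-Laplacian for large ones. The limit case $p=1$, $q=2$ is the mean curvature operator.

Radial solutions of such equations have been studied since the work of Ni \& Serrin \cite{NS}; see for instance \cite{DG,FLS}. For a class of functions $\phi$ containing \eqref{model}, Azzollini, d'Avenia \& Pomponio \cite{ADP} constructed, by variational methods, radial solutions of
\begin{equation}\label{eqP}\tag{${\cal P}_\lambda$}
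-\n\cdot\left[\phi'(|\n u|^2)\n u\right]+\lambda|u|^{\alpha-2}u=|u|^{s-2}u\qquad\hbox{in }\RN,
\end{equation}
with $\lambda=1$, $\max\{q,\alpha\}<s<p^*=\frac{pN}{N-p}$ and a further upper bound on $\alpha$. Their compactness comes from radial symmetry and from the strict inequality $s<p^*$. Here we ask what can be said of \emph{all} positive solutions of \eqref{eqf}, with no symmetry, decay or energy bound, and what happens at $p^*$ itself.

For homogeneous operators the answer is known. For the Laplacian, subcritical powers admit no positive entire solution \cite{GS}, and at the critical power the solutions are the Aubin-Talenti functions \cite{CGS}. Local solutions can then concentrate, but only within the limits of Schoen's Harnack inequality, which is, with $p=2$,
\begin{equation}\label{schoen}
\Big(\sup_{B_R}u\Big)\Big(\inf_{B_{2R}}u\Big)^{p-1}\le CR^{p-N}.
\end{equation}
See \cite{LZ} for a proof and for more general nonlinearities, and \cite{QS} for subcritical Liouville theorems under integral conditions on $f$. For the $p$-Laplacian, the subcritical theory is due to Serrin \& Zou \cite{SZ}. The critical case without energy assumptions was first solved for some values of $p$ \cite{CMR,Ou,SW}. After the conditional result in \cite{QZ}, Zhang \cite{Z} recently obtained both the classification and \eqref{schoen} for every $p$, also allowing a monotone coefficient depending on $u$. Le \cite{Le} extended this to anisotropic norms; see also the preprint \cite{X} on rigidity at the Sobolev threshold.

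Less is available without homogeneity. There are Liouville theorems for the sum of two power operators in subcritical ranges \cite{BBF,ZZ}, and for the mean curvature operator of Minkowski space up to the critical power \cite{MWWY}. We know of no analogue of \eqref{schoen} for such operators.

We prove one, in a stronger form which also controls the gradient. The starting point is that a divergence identity of Obata type \cite{Ob}, in the version developed for the $p$-Laplacian in \cite{SZ,CFR,CMR,Ou,SW}, survives for every $\phi$, with a remainder which is exactly the integrand of the Pohozaev identity.
\\
The main difficulty is to localize this identity. A ball might contain many concentrated Aubin-Talenti profiles, and each of them contributes an uncontrolled error when it meets the gradient of a cut-off function. To avoid this, we attach to each point $x$ the centre $x-Y(x)$ of the profile suggested by $u(x)$ and $\n u(x)$, and we evaluate the cut-off at that centre instead of at $x$. The new cut-off is constant on an exact profile, and the error it produces is absorbed by the identity itself.
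\\
What remains is controlled by the weak Harnack inequality, and a De Giorgi iteration gives a pointwise bound. In \cite{Z} the Harnack inequality is derived from a classification of bounded solutions. Here it is proved directly, without blow-up, and the classification comes afterwards.

To state the results, let $1<p<N$ and set
\[
\Phi(t)=\tfrac12\phi(t^2),\qquad a=\Phi',\qquad F(\tau)=\int_0^\tau f,\qquad p_*=\frac{p(N-1)}{N-p}.
\]
Our standing assumptions are:
\begin{enumerate}[label=(${\rm \Phi}$\arabic*), ref=${\rm \Phi}$\arabic*]
\item\label{phi1} $\Phi\in C^1([0,\infty))$, $\Phi(0)=a(0)=0$, $a$ is positive and locally Lipschitz in $(0,\infty)$, and there are $0<\mu_0\le1\le\mu_1$ such that $\mu_0\le ta'(t)/a(t)\le\mu_1$ a.e.;
\item\label{phi2} $p\,\Phi(t)\le t\,a(t)$ for all $t\ge0$;
\end{enumerate}
\begin{enumerate}[label=({\rm f\arabic*}), ref={\rm f\arabic*}]
\item\label{f1} $f$ is continuous and positive in $(0,\infty)$, integrable near $0$, and there is $\theta>0$ such that $\theta F(\tau)\le\tau f(\tau)\le p^*F(\tau)$ for all $\tau>0$.
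\end{enumerate}
When explicitly stated, we add the growth condition of \cite{ADP}:
\begin{enumerate}[label=(${\rm \Phi}$\arabic*), ref=${\rm \Phi}$\arabic*]\setcounter{enumi}{2}
\item\label{phi3} $c_1\min\{t^p,t^q\}\le\Phi(t)\le c_2\min\{t^p,t^q\}$ for some $q\in(p,N)$ and $c_1,c_2>0$.
\end{enumerate}
By a solution we mean a $C^1$ function which satisfies the equation in the sense of distributions.

\begin{remark}
Conditions \eqref{phi1} and \eqref{phi2} hold if $p-1\le ta'/a\le q-1$ for some $q$. This covers $\Delta_p$, $\Delta_p+\Delta_q$ for any $q>p$, and the model \eqref{model}, which satisfies \eqref{phi3} too. Condition \eqref{f1} holds for $f(\tau)=\tau^{s-1}$, $0<s\le p^*$, and for sums of such powers. No monotonicity of $f(\tau)/\tau^{p^*-1}$ is required.
\end{remark}

Our main results are the following.

\begin{theorem}\label{main}
Assume \eqref{phi1}, \eqref{phi2} and \eqref{f1}. There is $C=C(N,p,\mu_0,\mu_1,\theta)$ such that every positive solution of \eqref{eqf} in $B_{3R}$ satisfies
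\begin{equation}\label{harnack}
\sup_{B_R}\frac{F(u)+\Phi(|\n u|)}{u^{p_*}}\le C\,\frac{\Phi(M/R)}{M^{p_*}},\qquad M=\inf_{B_{2R}}u .
\end{equation}
\end{theorem}

\begin{remark}
If $f(\tau)=\tau^{p^*-1}$ and $\Phi(t)\le c_2t^p$, then \eqref{harnack} gives \eqref{schoen}. For an Aubin-Talenti function and large $R$, the two sides of \eqref{harnack} are comparable. Some lower bound on $f$ is needed: if $f$ could vanish at a point where $F>0$, a constant solution would violate \eqref{harnack}.
\end{remark}

\begin{theorem}\label{univ}
Assume \eqref{phi1}, \eqref{phi2} and \eqref{f1}. Let $u$ be a positive solution of \eqref{eqf} in a domain $\O\ne\RN$, and let $d=\dist(\cdot,\partial\O)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If \eqref{phi3} holds, then
\[
F(u)+\Phi(|\n u|)\le C\left\{
\begin{array}{ll}
(u/d)^{q},&\hbox{where }u\le d,\\
(u/d)^{p_*},&\hbox{where }u\ge d.
\end{array}\right.
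\]
In particular, for $f(\tau)=\tau^{p^*-1}$,
\begin{equation}\label{nobubble}
u\le C\,d^{\,1-N}\qquad\hbox{where }d\le1 .
\end{equation}
\item If $\tau f(\tau)\le sF(\tau)$ for some $s<p^*$, then $F(u)+\Phi(|\n u|)\le C\,\Phi(u/d)$.
\end{enumerate}
The constant $C$ depends only on $N$ and on the constants in the assumptions.
\end{theorem}

\begin{remark}
No bound of the type \eqref{nobubble} holds for the $p$-Laplacian, whose Aubin-Talenti solutions have arbitrary height. Under \eqref{phi3} these same functions are the natural blow-up limits, so \eqref{nobubble} is out of reach of the usual combination of rescaling and a Liouville theorem. Concentration is prevented by the behaviour of $\Phi$ at \emph{small} gradients. The exponent $1-N$, which depends on neither $p$ nor $q$, is optimal for \eqref{model} (Proposition \ref{pr:opt}).
\end{remark}

\begin{theorem}\label{class}
Assume \eqref{phi1}, \eqref{phi2} and \eqref{f1}, and let $u$ be a positive solution of \eqref{eqf} in $\RN$. Then
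\[
u(x)=\left(b_0+b_1|x-x_0|^{p'}\right)^{-\frac{N-p}p}
\]
for some $b_0,b_1>0$ and $x_0\in\RN$. Moreover $\Phi$ is a multiple of $t^p$ on $[0,\sup|\n u|]$ and $F$ is a multiple of $\tau^{p^*}$ on $[0,\sup u]$.
\end{theorem}

\begin{remark}
Thus, for \eqref{model}, there is no positive entire solution with $f(\tau)=\tau^{s-1}$ and $0<s\le p^*$. By Proposition \ref{pr:opt}, for $q>p$ and $s>0$ the equation $-\Delta_pu-\Delta_qu=u^{s-1}$ has a positive entire solution if and only if $s>p^*$. For $\Phi(t)=t^p/p$ and $f(\tau)=\tau^{p^*-1}$ we recover the classification of \cite{Z}.
\end{remark}

For \eqref{eqP} we get a bound which is uniform with respect to the operator.

\begin{theorem}\label{mass}
Assume \eqref{phi1}, \eqref{phi2}, $a\in C^1((0,\infty))$ and $t\,a(t)\le q\,\Phi(t)$ for all $t$. Let $\alpha>1$ and $\max\{q,\alpha\}<s<p^*$. There is $C=C(N,p,q,\alpha,s,\mu_0,\mu_1)$ such that, for every $\lambda\ge0$, every non-negative solution of \eqref{eqP} satisfies $u^{s-\alpha}\le C\lambda$ in $\RN$.
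\end{theorem}

\begin{remark}
We do not treat $p=1$, the range $p^*<s<q^*$ for \eqref{model}, or \eqref{eqP} with $s=p^*$ and $\lambda>0$. Our assumptions do not cover the operators of \cite{Le,MWWY}, nor all the nonlinearities allowed in \cite{LZ,QS,SZ,Z}.
\end{remark}

The plan of the paper is as follows.\\
Section \ref{se:setting} contains the divergence identity and two estimates for supersolutions.\\
In Section \ref{se:harnack} we localize the identity and prove Theorem \ref{main}.\\
In Section \ref{se:appl} we deduce the other theorems and discuss optimality.

\subsection*{Notation}
\begin{itemize}
\item $B_r$ is the open ball of radius $r$ centred at $0$, and $M(r)=\inf_{B_r}u$.
\item $p'=\frac p{p-1}$, $N'=\frac N{N-1}$ and $k=p_*-1$. Note that $k=p^*/p'$ and $p_*=p^*/N'$.
\item $(\n Z)_{ij}=\partial_jZ_i$, $(v\otimes w)_{ij}=v_iw_j$, and matrices carry the Euclidean norm.
\item $c$ and $C$ are positive constants depending only on $N$ and on the constants in the assumptions, unless otherwise indicated.
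\item $\chi\in C^1(\R)$ is fixed, with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$ and $0\le\chi'\le2$.
\end{itemize}

\section{The differential setting}\label{se:setting}

From now on \eqref{phi1}, \eqref{phi2} and \eqref{f1} are in force. Let $\Psi(t)=ta(t)-\Phi(t)$. For $t\ge0$ and $\sigma\ge1$ we have
\begin{gather}
p\,\Phi(t)\le ta(t)\le(1+\mu_1)\Phi(t),\qquad (p-1)\Phi(t)\le\frac{ta(t)}{p'}\le\Psi(t)\le ta(t),\label{el1}\\
\sigma^{\mu_0}a(t)\le a(\sigma t)\le\sigma^{\mu_1}a(t),\qquad \Phi(\sigma t)\ge\sigma^p\Phi(t).\label{el2}
\end{gather}
If $u$ solves \eqref{eqf} and $M,R>0$, then $u(x_0+Rx)/M$ solves the equation associated with
\begin{equation}\label{scaling}
\tilde\Phi(t)=\frac{\Phi(Mt/R)}{\Phi(M/R)},\qquad\tilde F(\tau)=\frac{F(M\tau)}{\Phi(M/R)} .
\end{equation}
These functions satisfy the standing assumptions with the same constants.

Given a positive solution $u$ in $\O$, we write
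\[
t=|\n u|,\qquad m=a(t),\qquad z=tm,\qquad X=m\,\frac{\n u}{t},
\]
with $X=0$ where $t=0$. The equation reads $\dv X=-f(u)$.

We use two elementary facts. First, if $A$ is symmetric and positive definite, with eigenvalues $\lambda_i$, and $S$ is symmetric, then in an eigenbasis of $A$
\begin{equation}\label{alg}
\tr(AS)^2=\sum_{i,j}\lambda_i\lambda_jS_{ij}^2\ge\frac{\min\lambda_i}{\max\lambda_i}\,|AS|^2 .
\end{equation}
Second, if $Z$ is a continuous vector field in $W^{1,2}_\loc$, then, by mollification,
\begin{equation}\label{boch}
\dv\big((\n Z)Z-(\dv Z)Z\big)=\tr(\n Z)^2-(\dv Z)^2
\end{equation}
in the sense of distributions. An identity of this kind, between a field in $L^2_\loc$ and a function in $L^1_\loc$, can be tested with any bounded, compactly supported function of $W^{1,2}$.

For $a\in C^1$, the first assertion of the next lemma is due to Cianchi \& Maz'ya \cite{CM}. We include a proof since we need Lipschitz functions $a$.

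\begin{lemma}\label{le:reg}
We have $X\in W^{1,2}_\loc(\O)$ and $\n u\ne0$ a.e. Moreover, with $\nu=\n u/t$,
\begin{equation}\label{dX}
\n X=A\,D^2u,\qquad A=\frac mt\big(I+(\mu-1)\,\nu\otimes\nu\big)\qquad\hbox{a.e.,}
\end{equation}
where $\mu$ is a function with values in $[\mu_0,\mu_1]$.
\end{lemma}

\begin{proof}
In the open set $\O_0=\{\n u\ne0\}$ the equation is locally uniformly elliptic, with Lipschitz dependence on $\n u$. Hence $u\in W^{2,2}_\loc(\O_0)$ by difference quotients, and \eqref{dX} holds in $\O_0$ with $\mu=ta'(t)/a(t)$. (Where $t$ lies in the exceptional null set of \eqref{phi1}, we have $D^2u\,\nu=\n t=0$ a.e., and we put $\mu=1$.)

Since $(\n X)X=mA\n t$ and $\n m=\mu\frac mt\n t$,
\[
\big((\n X)X+f(u)X\big)\cdot\n m\ge m(\partial_\nu m)^2+mf(u)\,\partial_\nu m\ge-\tfrac14mf(u)^2 .
\]
Let $\eta\in C^1_c(\O)$ and $\delta>0$. We test \eqref{boch}, for $Z=X$, with $\eta^2\chi(m/\delta)$, which is compactly supported in $\O_0$. The previous inequality handles the term containing $\chi'$. By \eqref{alg} and Young's inequality we get
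\[
\int|\n X|^2\eta^2\chi(m/\delta)\le C\int\big(f(u)^2\eta^2+m^2|\n\eta|^2\big).
\]
Letting $\delta\to0$, we see that $|\n X|^2\eta^2$ is integrable on $\O_0$. So the fields $\chi(m/\delta)X$ are bounded in $W^{1,2}_\loc(\O)$, and they converge uniformly to $X$. Finally, $\n X=0$ a.e. on $\{X=0\}$ while $\dv X<0$, so this set is negligible.
\end{proof}

\begin{definition}
We set $e=F(u)+\Psi(t)$ and
\begin{gather*}
W=-u^{-k}X,\qquad P=p^*u^{-p_*}e,\qquad E=\n W-\frac PN\,I,\\
\Ne=E-(\tr E)I,\qquad V=u^{p_*}\Ne W,\qquad \E=u^{p_*/2}|E|.
\end{gather*}
\end{definition}

For the critical $p$-Laplace equation these are, up to constant factors, the quantities used in \cite{Ou,SW}. The function $e$ is the one appearing in the gradient bound of \cite{CGSe}.

We have $\Psi(t)=\Phi^*(|X|)$, where $\Phi^*$ is the Legendre transform of $\Phi$. The map $\xi\mapsto\Phi^*(|\xi|)$ is $C^1$, and its gradient at $X$ is $\n u$. Hence $W$ and $P$ are continuous and belong to $W^{1,2}_\loc$, and $P>0$. We also introduce
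\begin{align}
T&=\dv W=u^{-p_*}\big(uf(u)+kz\big),\nonumber\\
D&=P-T=-\tr E=u^{-p_*}\Big[\big(p^*F(u)-uf(u)\big)+\frac{p^*}p\big(z-p\Phi(t)\big)\Big].\label{defD}
\end{align}
The bracket is the integrand of the Pohozaev identity for \eqref{eqf} (see \cite{PS}). By \eqref{phi2}, \eqref{f1} and \eqref{el1},
\begin{equation}\label{DT}
0\le D\le P\le CT .
\end{equation}

\begin{proposition}\label{pr:obata}
We have
\begin{equation}\label{dP}
\n P=-\frac{p^*}u\,\Ne^T\n u,\qquad V\cdot\n P\ge0\qquad\hbox{a.e.,}
\end{equation}
and, in the sense of distributions,
\begin{equation}\label{obata}
\dv V=u^{p_*}\Big[\tr\Big(\n W-\frac TN\,I\Big)^2+\frac{DT}{N'}\Big]\ge c\,\E^2 .
\end{equation}
\end{proposition}

\begin{proof}
From $X=-u^kW$ we obtain
\[
\n e=f(u)\n u+(\n X)^T\n u=u^k\big(TI-(\n W)^T\big)\n u .
\]
Since $p_*=p^*/N'$, it follows that
\[
\n P=\frac{p^*}u\Big(\Big(T-\frac P{N'}\Big)I-(\n W)^T\Big)\n u .
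\]
As $\Ne=\n W-(T-P/N')I$, this is the formula for $\n P$.

Next, $\Ne W=(\n W)W-TW+PW/N'$, so \eqref{boch} gives
\[
\dv(\Ne W)=\tr(\n W)^2-T^2+\frac{PT}{N'}+\frac{\n P\cdot W}{N'} .
\]
The last term equals $-p_*u^{-1}\n u\cdot\Ne W$, and it cancels when we differentiate the weight $u^{p_*}$. The sum of the other three is the bracket in \eqref{obata}.

Now $X\otimes\n u=A\big(\mu^{-1}t^2\,\nu\otimes\nu\big)$ and $I=AA^{-1}$. By \eqref{dX}, both $\n W-\frac TNI$ and $\Ne$ are therefore products of $A$ with a symmetric matrix. Since $|E|^2=|\n W-\frac TNI|^2+D^2/N$, the inequality in \eqref{obata} follows from \eqref{alg} and \eqref{DT}. Finally, write $\Ne=AS$ with $S$ symmetric. Since $\nu$ is an eigenvector of $A$, the quantity $V\cdot\n P$ is a positive multiple of $\Ne\nu\cdot\Ne^T\nu$, and hence of $AS\nu\cdot S\nu\ge0$.
\end{proof}

We now introduce the displacement which will enter the cut-off functions:
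\[
Y=\frac{NW}P,\qquad\ell=|Y|,\qquad h=u^{p_*/2}|W| .
\]
For an Aubin-Talenti function centred at $x_0$ one has $Y=x-x_0$.

\begin{lemma}\label{le:Y}
Almost everywhere in $\O$,
\begin{gather}
|V|\le Ch\,\E,\qquad|V|\,|\n Y-I|\le C\ell\,\E^2,\label{Y1}\\
h\,\frac{|\n P|}P\le C\E,\qquad|\n h|+h\,\frac{|\n\ell|}\ell\le C\Big(\E+\frac h\ell\Big).\label{Y2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{el1}, $\ell t/u=Nz/(p^*e)\le C$. Hence \eqref{dP} gives $\ell\,|\n P|\le C|E|$. From
\[
\n Y-I=\frac NP\,E-Y\otimes\frac{\n P}P
\]
we deduce $|\n Y-I|\le C|E|/P$, and so $|\n\ell|\le C(1+|E|/P)$. Moreover $|\n W|\le|E|+CP$ and $|\n u^{p_*/2}|\,|W|\le Ch/\ell$. All the stated inequalities now follow from the identities $u^{p_*/2}P=Nh/\ell$ and $Nh|E|/P=\ell\E$.
\end{proof}

We recall two results of Lieberman \cite[Theorems 1.3 and 1.7]{L}.

\begin{theorem}\label{th:L}
Assume \eqref{phi1} and $\Phi(1)=1$.
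\begin{enumerate}[label={\rm(\roman*)}]
\item There are $\eps_0,C>0$, depending on $N,\mu_0,\mu_1$, such that every non-negative $u\in C^1(B_3)$ with $\dv X\le0$ satisfies $\|u\|_{L^{\eps_0}(B_2)}\le C\inf_{B_2}u$.
\item If $a\in C^1((0,\infty))$, $u\in C^1(B_2)$ and $|u|+|\dv X|\le L$, then $\|u\|_{C^{1,\beta}(B_1)}\le C$, where $\beta>0$ and $C$ depend on $N,\mu_0,\mu_1,L$.
\end{enumerate}
\end{theorem}

In (i) the radii have been adjusted by the usual covering argument. This statement uses only growth conditions, so it applies to a Lipschitz $a$, which is comparable to the $C^1$ function $\int_1^2a(\sigma t)\,d\sigma$.

\begin{lemma}\label{le:mom}
There is $\eps\in(0,\frac14]$, depending on $N,\mu_0,\mu_1$, with the following property. If $\Phi(1)=1$ and $u$ is a positive solution in $B_3$ with $M(2)=1$, then
\[
\int_{B_2}\Big(h^{2\eps}+P^{2\eps}+\frac tu\Big)\le C .
\]
\end{lemma}

\begin{proof}
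Take $\eta\in C^1_c(B_3)$ with $0\le\eta\le1$, $\eta=1$ in $B_2$ and $|\n\eta|\le2$. Testing the equation with $\eta^{1+\mu_1}/a(u)$, we get
\[
\int\eta^{1+\mu_1}\Big(\frac{f(u)}{a(u)}+\mu_0\frac{tm}{u\,a(u)}\Big)\le2(1+\mu_1)\int\eta^{\mu_1}\frac m{a(u)} .
\]
Let $L=4(1+\mu_1)/\mu_0$. Where $\eta t\ge Lu$, the integrand on the right is absorbed on the left. Elsewhere $\eta^{\mu_1}m\le L^{\mu_1}a(u)$ by \eqref{el2}. Thus
\[
\int_{B_2}\Gamma\le C,\qquad\hbox{where }\Gamma=1+\frac{f(u)}{a(u)}+\frac z{u\,a(u)} .
\]
Distinguishing the cases $t\le u$ and $t>u$, we see that $t/u\le\Gamma$ and $m\le a(u)\Gamma$. Also $e\le uf(u)/\theta+z\le Cu\,a(u)\Gamma$. In $B_2$ we have $u\ge1$, so $a(u)\le Cu^{\mu_1}$ and
\[
h+P\le um+p^*e\le Cu^{1+\mu_1}\Gamma .
\]
If $4\eps\le1$ and $4\eps(1+\mu_1)\le\eps_0$, we conclude by the Cauchy-Schwarz inequality and Theorem \ref{th:L}(i).
\end{proof}

\begin{lemma}\label{le:barrier}
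Let $u$ be a positive solution in $B_{3R}$, $0<r\le R$ and $0<\Lambda\le M(r)$. Let $\pi\in(1,N)$ and $c_0>0$ be such that $\Phi(\sigma t)\ge c_0\sigma^\pi\Phi(t)$ whenever $\sigma\ge1$ and $\sigma t\le\Lambda/r$. Then
\[
M(2R)\ge c\,\Lambda\,(r/R)^{\frac{N-\pi}{\pi-1}},
\]
where $c$ depends also on $\pi$ and $c_0$. By \eqref{el2}, the choice $\pi=p$, $c_0=1$ is always possible.
\end{lemma}

\begin{proof}
Let $R'=5R/2$ and $w(x)=\int_{|x|}^{R'}b(\rho)\,d\rho$, where $a(b(\rho))=\beta\rho^{1-N}$ and $\beta>0$ is chosen so that $w=\Lambda$ on $\partial B_r$. In $B_{R'}\setminus\overline B_r$ the function $w$ solves \eqref{eqf} with right hand side $0$, so $u\ge w$ there by comparison. Since $b$ is decreasing, we get $M(2R)\ge b(R')R/2$.

We also have $\Lambda\ge rb(2r)$, so $b\le\Lambda/r$ on $[2r,R']$. On this interval our assumption and \eqref{el1} give
\[
\Big(\frac{R'}\rho\Big)^{N-1}=\frac{a(b(\rho))}{a(b(R'))}\ge c\,\Big(\frac{b(\rho)}{b(R')}\Big)^{\pi-1}.
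\]
On $[r,2r]$ we have $b\le Cb(2r)$ by \eqref{el2}. Hence $b(\rho)\le Cb(R')(R/\rho)^{\frac{N-1}{\pi-1}}$ on $[r,R']$. Integrating, $\Lambda\le Cb(R')R\,(R/r)^{\frac{N-\pi}{\pi-1}}$.
\end{proof}

\section{The Harnack inequality}\label{se:harnack}

In this section $u$ is a positive solution in $B_3$, and $\eps$ is given by Lemma \ref{le:mom}. For a fixed $\kappa\in[-\infty,\infty)$ we consider the increasing family of open sets
\[
G_r=\{x\in B_r\mid\log P(x)>\kappa-r\},\qquad1\le r\le2 .
\]
If $\kappa=-\infty$, then $G_r=B_r$. The following estimate is the core of the paper: it bounds $\E$ in $L^2$ by a very low moment of $h$.

\begin{proposition}\label{pr:key}
Let $\gamma=4N/\eps$. For $1\le r<r'\le2$, and with $C$ independent of $\kappa$,
\[
\int_{G_r}\E^2\le\frac C{(r'-r)^\gamma}\Big(\int_{G_{r'}}h^\eps\Big)^{2/\eps}.
\]
\end{proposition}

\begin{proof}
We set
\[
J(r)=\int_{G_r}\E^2,\qquad K(r,\rho)=\frac1{\rho^2}\int_{G_r\cap\{\ell>\rho\}}h^2,\qquad H(r)=\Big(\int_{G_r}h^\eps\Big)^{2/\eps}.
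\]
Let $0<\delta\le\frac1{8N}$ be a number to be chosen; the constants denoted by $C$ will not depend on it. In the first two steps $1\le r<r+d\le2$ and $\rho=\delta d$. We fix a nondecreasing $\psi\in C^1(\R)$ which vanishes below $\kappa-r-d$, equals $1$ above $\kappa-r$, and satisfies $\psi'\le2/d$. If $\kappa=-\infty$ we take $\psi=1$.

\medskip\noindent{\it Step 1.} We claim that
\begin{equation}\label{step1}
J(r)\le C\delta\,\big(J(r+d)+K(r+d,\rho)\big).
\end{equation}
Let $\Theta(y)=\big(1-\chi(|y|/\rho)\big)y$. Then $\Theta(y)=y$ for $|y|\le\rho$, $\Theta(y)=0$ for $|y|\ge2\rho$, $|\Theta|\le2\rho\le d/4$ and $|\n\Theta|\le C$. Take $\zeta\in C^1_c(B_{r+3d/4})$ with $0\le\zeta\le1$, $\zeta=1$ in $B_{r+d/4}$ and $|\n\zeta|\le4/d$, and define
\[
\eta(x)=\zeta\big(x-\Theta(Y(x))\big).
\]
The function $\eta$ is continuous and belongs to $W^{1,2}$. It equals $1$ in $B_r$ and vanishes outside $B_{r+d}$. The Jacobian matrix of $x-\Theta(Y(x))$ is
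\[
\big(I-\n\Theta(Y)\big)-\n\Theta(Y)\,(\n Y-I),
\]
and therefore
\[
|\n\eta|\le\frac Cd\Big({\bf 1}_{\{\ell>\rho\}}+|\n Y-I|\,{\bf 1}_{\{\ell<2\rho\}}\Big).
\]
We test \eqref{obata} with $\eta\,\psi(\log P)$. The term containing $\psi'$ can be dropped, because $V\cdot\n P\ge0$. By \eqref{Y1},
\[
c\,J(r)\le\int_{G_{r+d}}|V|\,|\n\eta|\le\frac Cd\int_{G_{r+d}}\Big(h\,\E\,{\bf 1}_{\{\ell>\rho\}}+\rho\,\E^2\Big).
\]
Since $h\E\le\rho\,(\E^2+\rho^{-2}h^2)$, we obtain \eqref{step1}.

\medskip\noindent{\it Step 2.} We claim that
\begin{equation}\label{step2}
K(r,\rho)\le C\delta^2\big(J(r+d)+K(r+d,\rho/2)\big)+C_\delta\,d^{-\gamma}H(r+d).
\end{equation}
Consider $g=h\,\chi(2\ell/\rho)\,\psi(\log P)$. It equals $h$ on $G_r\cap\{\ell>\rho\}$. In $B_{r+d}$ we have $0\le g\le h\,{\bf 1}_{G_{r+d}}$ and, by \eqref{Y2} and $d\le1$,
\begin{equation}\label{dg}
|\n g|\le C\Big(\frac\E d+\frac h\rho\,{\bf 1}_{\{\ell>\rho/2\}}\Big){\bf 1}_{G_{r+d}} .
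\end{equation}
On a cube $Q$ of side $\sigma$,
\begin{equation}\label{cube}
\int_Qg^2\le C\sigma^2\int_Q|\n g|^2+C\sigma^{N-2N/\eps}\Big(\int_Qg^\eps\Big)^{2/\eps}.
\end{equation}
Indeed, the mean value $g_Q$ satisfies $g_Q^\eps\le g^\eps+|g-g_Q|^\eps$. It suffices to average this inequality and to apply the H\"older and Poincar\'e inequalities.

We tile $\RN$ by cubes of side $\sigma=\delta^2d^2$ and add \eqref{cube} over those which meet $B_r$. They are all contained in $B_{r+d}$. As $2/\eps\ge1$, we get
\[
K(r,\rho)\le C\frac{\sigma^2}{\rho^2}\int_{B_{r+d}}|\n g|^2+C\,\frac{\sigma^{N-2N/\eps}}{\rho^2}\,H(r+d).
\]
Now $\sigma/\rho=\delta d$ and $\rho^{-2}\sigma^{N-2N/\eps}\le C_\delta d^{-\gamma}$, so \eqref{step2} follows from \eqref{dg}.

\medskip\noindent{\it Step 3.} Given $r<r'$, let $d_j=2^{-j-1}(r'-r)$, $r_0=r$ and $r_{j+1}=r_j+d_j<r'$. Put $S_j=J(r_j)+K(r_j,\delta d_j)$. Since $K(\cdot,\rho)\le K(\cdot,\rho/2)$, the sum of \eqref{step1} and \eqref{step2} gives
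\[
S_j\le C\delta\,S_{j+1}+C_\delta\,2^{\gamma j}(r'-r)^{-\gamma}H(r').
\]
We fix $\delta$ so small that $C\delta\le2^{-\gamma-1}$. Since $\E$ and $h$ belong to $L^2(B_2)$, we have $S_j=O(4^j)$, and so $(C\delta)^jS_j\to0$. Iterating, we find $J(r)\le S_0\le2C_\delta(r'-r)^{-\gamma}H(r')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{scaling} we may assume $R=M=\Phi(1)=1$. By \eqref{el1}, it is then enough to prove that $P\le C$ in $B_1$. Let $\kappa\ge2$, so that $P\ge1$ and $u\ge1$ in $G_2$.

Since $a(t)\ge1$ for $t\ge1$, we have $t\le1+z\le CPu^{p_*}$ in $G_2$. Hence, by \eqref{dP},
\[
\frac{|\n P|^2}{P^2}\le C\,\frac{t^2}{u^{2+p_*}P^2}\,\E^2\le C\,\frac tu\,\E^2\qquad\hbox{in }G_2 .
\]
Let $1\le r<r+2d\le2$. We use the Cauchy-Schwarz inequality, Lemma \ref{le:mom} and Proposition \ref{pr:key}:
\begin{align*}
\int_{G_{r+d}}\frac{|\n P|}P&\le C\Big(\int_{G_{r+d}}\E^2\Big)^{1/2}\le Cd^{-\gamma/2}\Big(\int_{G_{r+2d}}h^\eps\Big)^{1/\eps}\\
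&\le Cd^{-\gamma/2}|G_{r+2d}|^{\frac1{2\eps}}\le Cd^{-\gamma/2}|G_{r+2d}| .
\end{align*}
Let $\psi$ be as in the previous proof, and let $\zeta\in C^1_c(B_{r+d})$ satisfy $0\le\zeta\le1$, $\zeta=1$ in $B_r$ and $|\n\zeta|\le2/d$. The Sobolev inequality in $W^{1,1}$, applied to $\zeta\,\psi(\log P)$, yields
\[
|G_r|^{1/N'}\le\frac Cd\int_{G_{r+d}}\Big(1+\frac{|\n P|}P\Big)\le Cd^{-1-\gamma/2}|G_{r+2d}| .
\]
Thus the numbers $U_j=|G_{1+2^{-j}}|$ satisfy $U_{j+1}\le C^{j+1}U_j^{N'}$. As $N'>1$, they tend to $0$ provided that $U_0$ is below a threshold depending only on $C$ and $N$. By Lemma \ref{le:mom}, $U_0\le C\exp(-2\eps\kappa)$. So, for a value of $\kappa$ depending only on $N,p,\mu_0,\mu_1,\theta$, the open set $G_1$ is negligible and hence empty. This means that $\log P\le\kappa-1$ in $B_1$.
\end{proof}

\section{A priori bounds and classification of solutions}\label{se:appl}

The next lemma compares the decay forced by \eqref{harnack} with the decay allowed by Lemma \ref{le:barrier}. They are incompatible if $\Phi$ is more than $p$-homogeneous at small gradients.

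\begin{lemma}\label{le:gap}
Let $q\in(p,N)$, $t_0\in(0,\infty]$ and $c_0>0$ be such that
\begin{equation}\label{qhom}
\Phi(\sigma t)\ge c_0\sigma^q\Phi(t)\qquad\hbox{whenever }\sigma\ge1\hbox{ and }\sigma t\le t_0 .
\end{equation}
Then every positive solution in $B_{3R}$ satisfies $M(2R)\ge c\min\{u(0),t_0R\}$.
\end{lemma}

\begin{proof}
Let $\Lambda(r)=\frac12\min\{u(0),t_0r\}$. By Lemma \ref{le:barrier} with $\pi=p$, it suffices to find $r\in[cR,R]$ such that $M(r)\ge\Lambda(r)$.

If $r=R$ does not work, then by continuity there is $r<R$ with $M(r)=\Lambda(r)=:\Lambda$. We show that $r\ge cR$. Consider the segment joining $0$ to a minimum point of $u$ in $\overline B_r$. Along it, $u$ passes from a value not less than $2\Lambda$ to the value $\Lambda$. Hence it contains a point where $u\le2\Lambda$ and $|\n u|\ge\Lambda/r$. Let $M=M(2R)\le\Lambda$. We apply \eqref{harnack} at that point and then \eqref{qhom}, noting that $\Lambda/r\le t_0$:
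\[
\frac{\Phi(\Lambda/r)}{\Lambda^{p_*}}\le C\,\frac{\Phi(M/R)}{M^{p_*}}\le C\Big(\frac{Mr}{\Lambda R}\Big)^q\frac{\Phi(\Lambda/r)}{M^{p_*}} .
\]
That is, $1\le C(M/\Lambda)^{q-p_*}(r/R)^q$. If $q\ge p_*$ we are done. If $q<p_*$, Lemma \ref{le:barrier} with $\pi=q$ gives $1\le C(r/R)^\beta$, where
\[
\beta=q-(p_*-q)\frac{N-q}{q-1}=(q_*-p_*)\frac{N-q}{q-1}>0,\qquad q_*=\frac{q(N-1)}{N-q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
We prove the estimates at a point of $\O$, which we take as the origin. Let $R=d(0)/3$ and $M=M(2R)\le u(0)$.

(i) By \eqref{phi3}, condition \eqref{qhom} holds with $t_0=1$. So $M\ge c\min\{u(0),R\}$. If $u(0)\le3R$, then $M$ is comparable to $u(0)$, and we conclude by \eqref{harnack} and $\Phi(t)\le c_2t^q$. If $u(0)\ge3R$, then $M\ge cR$ and, since $p<p_*$,
\[
\frac{\Phi(M/R)}{M^{p_*}}\le c_2\Big(\frac MR\Big)^{p-p_*}R^{-p_*}\le CR^{-p_*} .
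\]
Again we conclude by \eqref{harnack}. For $f(\tau)=\tau^{p^*-1}$ this gives $u^{p^*-p_*}\le Cd^{-p_*}$ where $u\ge d$. As $p_*/(p^*-p_*)=N-1$, we obtain \eqref{nobubble}.

(ii) Choose $\tilde p\in(1,p)$ with $s\le\tilde p^*$. The standing assumptions hold with $\tilde p$ in place of $p$, and \eqref{qhom} holds with exponent $p>\tilde p$ and $t_0=\infty$. Hence $M\ge c\,u(0)$, and \eqref{harnack} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Here the constants may depend on $u$, $\Phi$ and $f$, but not on $R\ge1$. Let $M=M(2R)$ and $\bar P=\Phi(M/R)M^{-p_*}$. By \eqref{harnack} at the origin and by \eqref{el2},
\[
c\le\bar P\le CM^{p-p_*}R^{-p}.
\]
Since $p_*-p=\frac{p(p-1)}{N-p}$, it follows that $M\le CR^{-\frac{N-p}{p-1}}$. Lemma \ref{le:barrier}, with $r=1$, gives the reverse inequality, and so $\bar P\le C$.

Under the scaling \eqref{scaling}, both $P$ and $E$ are divided by $\bar P$. We apply Proposition \ref{pr:key}, with $\kappa=-\infty$, and Lemma \ref{le:mom} to the rescaled solution. In the original variables we find
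\[
\int_{B_R}\E^2\le CR^NM^{p_*}\bar P^2\le CR^{N-(N-1)p'} .
\]
The exponent is negative because $p<N$. Hence $E=0$ a.e. By \eqref{dP}, $P$ is constant, and so $W=\frac PN(x-x_0)$ for some $x_0\in\RN$.

Moreover $D=-\tr E$ vanishes identically, and so do both non-negative terms in \eqref{defD}. The ranges of $u$ and $|\n u|$ are intervals with infimum $0$. Therefore $\tau f=p^*F$ on $(0,\sup u)$ and $ta=p\Phi$ on $(0,\sup|\n u|)$, which proves the claims on $F$ and $\Phi$. Finally, since $k/(p-1)=N/(N-p)$, the formula for $W$ becomes $\n u^{-\frac p{N-p}}=b_1\n|x-x_0|^{p'}$ for some $b_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
We follow the doubling method of \cite{PQS}. If the statement is false, there are $\Phi_j$, $\lambda_j$, solutions $u_j$ and points $y_j$ with $u_j(y_j)^{s-\alpha}>j\lambda_j$. Let $R_j(\tau)=\tau/\Phi_j^{-1}(\tau^s)$. From $t\Phi_j'\le q\Phi_j$ we get $R_j(\sigma\tau)\le\sigma^{1-s/q}R_j(\tau)$ for $\sigma\ge1$.

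There is a point $x_j$ such that $L_j=u_j(x_j)\ge u_j(y_j)$ and $u_j\le2L_j$ in the ball of centre $x_j$ and radius $jR_j(L_j)$. Otherwise, starting from $y_j$, we could construct a sequence of points along which $u_j$ at least doubles at each step. Since $s>q$ the steps would be summable, against the continuity of $u_j$.

Let $v_j(x)=u_j(x_j+R_j(L_j)x)/L_j$. Then $v_j(0)=1$ and $0\le v_j\le2$ in $B_j$. By \eqref{scaling}, $v_j$ solves \eqref{eqP} with the parameter $\lambda_jL_j^{\alpha-s}<1/j$ and with a function $\tilde\Phi_j$ satisfying the same assumptions and $\tilde\Phi_j(1)=1$.

By \eqref{el1} and \eqref{el2}, a subsequence of $\{\tilde\Phi_j\}_j$ converges in $C^1_\loc([0,\infty))$ to a function $\Phi$ which satisfies \eqref{phi1} and \eqref{phi2}. By Theorem \ref{th:L}(ii), a further subsequence of $\{v_j\}_j$ converges in $C^1_\loc(\RN)$ to a solution $v\ge0$ of \eqref{eqf} with $f(\tau)=\tau^{s-1}$ and $v(0)=1$. By Theorem \ref{th:L}(i), $v$ is positive. This contradicts Theorem \ref{class}, because $s<p^*$.
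\end{proof}

\subsection{Optimality of the exponents}

We close by showing that the exponent $p^*$ in Theorem \ref{class} and the exponent $1-N$ in \eqref{nobubble} cannot be improved. The argument for the first assertion goes back to \cite{NS}.

\begin{proposition}\label{pr:opt}
Assume \eqref{phi1} and let $f(\tau)=\tau^{s-1}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $ta(t)/\Phi(t)\to p$ as $t\to0$ and $s>p^*$, then \eqref{eqf} has a positive solution in $\RN$.
\item If $\phi$ is given by \eqref{model} and $s=p^*$, then for every $L\ge1$ there is a positive solution in the ball of radius $cL^{-1/(N-1)}$ with $u(0)=L$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $L>0$, the Schauder and Peano theorems provide a decreasing radial solution with $u(0)=L$ and
\[
r^{N-1}m=\int_0^r\rho^{N-1}u^{s-1}\,d\rho,
\]
positive on a maximal interval $[0,R_L)$. We have $e'=-(N-1)z/r\le0$, so $\Psi(t)\le L^s/s$. In particular $u'$ is bounded, and $u(R_L)=0$ if $R_L$ is finite. A direct computation shows that
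\[
\Pi=r^Ne-\frac Ns\,r^{N-1}um\qquad\hbox{satisfies}\qquad\Pi'=r^{N-1}\Big(\frac{N+s}s\,z-N\Phi(t)\Big).
\]
Moreover $\Pi(0)=0$ and, if $R_L$ is finite, $\Pi(R_L)=R_L^N\Psi(t(R_L))\ge0$.

(i) Since $s>p^*$, we have $Ns/(N+s)>p$. If $L$ is small, then $t$ is uniformly small and so $\Pi'<0$ for $r>0$. Hence $R_L=\infty$.

(ii) By Theorem \ref{class}, $R_L$ is finite. For \eqref{model},
\[
z-p\Phi(t)=1-(1+t^q)^{\frac pq-1}\le1 .
\]
Hence $\Pi'\le Nr^{N-1}/p$, which gives $\Psi(t(R_L))\le1/p$ and so $m(R_L)\le C$. On the other hand, $\Psi(t)\le L^{p^*}/p^*$ implies $t\le CL^{p^*/p}$. Thus $u\ge L/2$ for $r\le cL^{-p/(N-p)}$. We conclude that
\[
CR_L^{N-1}\ge\int_0^{R_L}\rho^{N-1}u^{p^*-1}\,d\rho\ge cL^{p^*-1}L^{-\frac{Np}{N-p}}=\frac cL .\qedhere
\]
\end{proof}

\end{document}
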